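# Totally real embeddings of surfaces in all blow-ups of the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Januszkiewicz determined which classes of totally real immersions of closed surfaces in $\mathbb{CP}^2\#m\overline{\mathbb{CP}}{}^2$ contain embeddings, for $m\le7$, and for $m=8$ when the surface is orientable. We solve this problem for every $m$ and every surface. Their numerical criterion holds for all surfaces exactly when $m\le7$ or $m=10$. The main new ingredient is a sharp inequality, $e(F)+2\chi(F)\le\sigma(M)+8$, for characteristic surfaces in smooth 4-manifolds with $H_1=0$ and $b^+=1$.

## 1. Introduction

All manifolds are smooth. Surfaces are closed and connected unless stated otherwise, and $N_k$ is the connected sum of $k\ge1$ real projective planes. For a surface $F$ in an oriented 4-manifold, $e(F)\in\mathbb Z$ is its normal Euler number. We call $F$ *characteristic* if its mod 2 class is dual to $w_2$.

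Let $X_m$ be the blow-up of $\mathbb{CP}^2$ at $m\ge1$ distinct points. Write $(d;q_1,\dots,q_m)$ for the class $A=dH-\sum q_iE_i$, so that
$$A^2=d^2-\sum q_i^2,\qquad c_1(A)=3d-\sum q_i .$$
Exponents in such a vector denote repetition.

The *degree* of $f:\Sigma\to X_m$ is $A=f_*[\Sigma]$. It has integer coefficients if $\Sigma$ is oriented and $\mathbb Z_2$ coefficients if $\Sigma$ is nonorientable. Two totally real immersions are *equivalent* if they are homotopic through totally real immersions.

By [DJ, Theorem 2.2], equivalence classes are classified by their degree; the Maslov index carries no information because $c_1(E_1)=1$. The possible degrees are those with $c_1(A)=0$ in the oriented case, and those with $A^2\equiv\chi(\Sigma)\pmod 2$ in the nonorientable case. The degree of a totally real *embedding* also satisfies
$$A^2=-\chi(\Sigma)\ \ \text{(oriented)},\qquad \mathcal P(A)\equiv\chi(\Sigma)\pmod 4\ \ \text{(nonorientable)}.\tag{N}$$
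Here $\mathcal P(A)$ is the square, mod 4, of an integral lift of $A$.

The embedding theorem [DJ, Theorem 2.17] says that a class satisfying (N) contains an embedding if $m\le7$, or if $m=8$ and $\Sigma$ is orientable. The appendix of [DJ] settles tori for $m=9$ and raises the question for $m=9,10,11$.

### New results

Let $\mathcal W_m$ be the group of isometries of $H_2(X_m;\mathbb Z)$ generated by $-1$, the permutations of the $E_i$ and, for $m\ge3$, the Cremona reflection
$$A\mapsto A+(A\cdot R)R,\qquad R=H-E_1-E_2-E_3 .$$
Call $(d;q)$ *reduced* if $d>0$, $q_1\ge\dots\ge q_m\ge0$ and $d\ge q_1+q_2+q_3$. Missing entries are read as $0$.

**Theorem 1.** *Let $m\ge1$, and let $f:\Sigma\to X_m$ be a totally real immersion whose degree $A$ satisfies* (N).

**(a)** *Let $\Sigma=N_k$. Then $f$ fails to be equivalent to an embedding if and only if $A=H+E_1+\dots+E_m$ mod 2 and either*
$$k<m-7\qquad\text{or}\qquad (m,k)\in\{(8,1),(9,2)\}.$$

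**(b)** *Let $\Sigma$ be oriented. The following are equivalent.*

1. *$f$ is equivalent to an embedding.*
2. *Every $(d;q)\in\mathcal W_mA$ with $d>0$ has all $q_i\ge0$.*
3. *$\mathcal W_mA$ contains $0$, $E_1-E_2$, $R$, or a reduced class.*

The proof decides (b) for $A=(d;q)$ in at most $|d|$ Cremona reflections.

**Corollary 2.** *Condition* (N) *is sufficient for all oriented surfaces in $X_m$ if and only if $m\le10$. For $m\ge11$ it is insufficient in every genus. It is sufficient for all nonorientable surfaces if and only if $m\le7$ or $m\in\{10,11\}$.*

The bound $k\ge m-7$ comes from the following general inequality.

**Theorem 3.** *Let $M$ be a closed connected oriented 4-manifold with $H_1(M;\mathbb Z)=0$ and $b^+(M)=1$. Every characteristic surface $F\subset M$, orientable or not, satisfies*
$$e(F)+2\chi(F)\le\sigma(M)+8 .$$
*For each $k\ge3$, equality occurs with $F\cong N_k$ and $M=X_{k+7}$.*

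In particular, if such an $M$ is almost complex, a characteristic totally real surface has $\chi(F)\le c_1^2(M)$. This includes Lagrangian surfaces.

### Relation to earlier work

Levine, Ruberman and Strle [LRS] bound nonorientable surfaces in definite manifolds using $d$-invariants. They bound characteristic surfaces in indefinite manifolds using the 10/8 theorem. For $b^+=1$, the standard 10/8 argument trades $N_k$ for about $k/2$ hyperbolic summands and gives $e-\sigma\le4k+O(1)$. Theorem 3 gives the sharp bound $e-\sigma\le2k+4$. The two sporadic cases in Theorem 1(a) come from the Guillou–Marin congruence; for the Klein bottle this obstruction is also noted in [DHN, §5.1].

Dai, Ho and Li [DHL, Theorem 1.3] state that the congruence in (N) suffices for a nonzero mod 2 class in a rational surface to contain a Lagrangian $N_k$. Their construction, like that of [DJ], uses $s+1$ blow-ups to represent $H+E_1+\dots+E_s$ when $s\ge3$. It proves existence in the nonzero non-characteristic classes, and we use it there. It does not cover the characteristic class, and Section 5 shows that the statement fails for that class when $m=8$, $m=9$ or $m\ge12$. The remark in the appendix of [DJ] that the nonorientable case extends up to $m=11$ needs the same correction at $m=8,9$.

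Theorem 1(b) is closely related to the classification of Lagrangian sphere classes [LW] and to the minimal genus results of [LL]. We give a direct proof.

The main novelty is Theorem 3, together with the matching examples and the resulting complete classification. The proof passes to an oriented surface as in Yasuhara [Y], and uses the Floer homology of circle bundles as in Batson [B]. We combine this with Lin's Pin(2) inequality for $b^+=1$. An analogous involutive bound for the slice genus of knots appears in [JZ].

## 2. Topological tools

**(T1)** (Eliashberg–Harlamov, Forstnerič [F].) An embedded surface $F$ in a complex surface is isotopic to a totally real one if and only if $e(F)=-\chi(F)$ and, when $F$ is oriented, $c_1[F]=0$.

**(T2)** (Whitney, Massey [M].) In a closed oriented 4-manifold, $e(F)+2\chi(F)\equiv\mathcal P([F])\pmod4$.

**(T3)** (Guillou–Marin [GM].) If $F\cong N_k$ is characteristic in a closed oriented simply connected $M$, then $\sigma(M)-e(F)\equiv2(\varepsilon_1+\dots+\varepsilon_k)\pmod{16}$ for some signs $\varepsilon_i=\pm1$.

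**(T4)** (Li–Liu [LLiu, Theorem E].) In a closed symplectic 4-manifold with $b^+=1$, an oriented surface $S$ of positive genus with $[S]^2\ge0$ and $\omega[S]>0$ satisfies $\chi(S)+[S]^2\le c_1[S]$.

Call an embedded surface *balanced* if $e=-\chi$. Since the degree classifies totally real immersions in $X_m$, (T1) gives:

**Lemma 4.** *A totally real immersion $\Sigma\to X_m$ of degree $A$ is equivalent to an embedding if and only if $A$ is represented by a balanced embedded copy of $\Sigma$.*

This is a condition on the smooth manifold, so we may place the blown-up points as we like. We write $P_\pm\subset S^4$ for the standard projective planes with $e(P_\pm)=\pm2$.

## 3. A Floer-theoretic obstruction

**Proposition 5.** *Let $Z$ be a closed connected oriented 4-manifold with $H_1(Z;\mathbb Z)=0$ and $b^+(Z)=2$. Let $G\subset Z$ be an oriented characteristic surface of odd genus $g$ with $n=[G]^2>2g$. Then $n-\sigma(Z)\ne4g+12$.*

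### 3.1. Results used

Floer groups have coefficients in $\mathbb F=\mathbb Z_2$. We write $HM$ for the "to" version of monopole Floer homology, with its map $i_*:\overline{HM}\to HM$. The Pin(2) versions are $\overline{HS}$ and $HS$. Gradings are normalized as in Heegaard Floer theory: $HM(S^3)$ begins in degree $0$, and cobordism maps have degree $(c_1^2-2\chi-3\sigma)/4$.

Call an element of $HM(Y)$ or $\overline{HM}(Y)$ *null* if it is annihilated by the action of every class in $H_1(Y)$.

**(F1)** [KM] Cobordism maps commute with $i_*$. They intertwine the actions of classes that are homologous in the cobordism. The group $\overline{HM}(Y,\mathfrak t)$ vanishes unless $\mathfrak t$ is torsion. For torsion $\mathfrak t$ it is computed by a complex of rank $2^{b_1(Y)}$ over $\mathbb F[U^{\pm1}]$ [KM, §35.1]. So its rank $\rho(Y)$, summed over all $\mathfrak t$, satisfies
$$\rho(Y)\le2^{b_1(Y)}\,|\mathrm{Tors}\,H_1(Y)|.\tag{1}$$

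**(F2)** [KMOS, Theorem 2.4] The maps on $\overline{HM}$ induced by the three 2-handle cobordisms of a surgery triad form an exact triangle.

**(F3)** ([L1, §4.3], [L2]; see also [L3].) For self-conjugate $\mathfrak t$ there is an exact Gysin sequence
$$\cdots\to HS_{j+1}\xrightarrow{Q}HS_j\xrightarrow{\iota}HM_j\xrightarrow{\pi}HS_j\xrightarrow{Q}HS_{j-1}\to\cdots,$$
and likewise for the bar versions. It is natural under $i_*$ and under spin cobordism maps. Thus $\theta=\iota\pi$ commutes with spin cobordism maps, and $\theta^2=0$.

**(F4)** [L1, L2] A spin rational homology sphere $Y$ has a correction term $\beta\in\mathbb Q$ with the following properties.

- $\overline{HS}_j=\mathbb F$ for $j\equiv2\beta+2\pmod4$, and $\overline{HS}_j=0$ for $j\equiv2\beta+3\pmod4$.
- $i_*:\overline{HS}_j\to HS_j$ vanishes for $j=2\beta-3,\,2\beta-7,\dots$
- If $Y$ is the spin boundary of $W$, then $\beta\equiv-\sigma(W)/8\pmod2$.
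- If also $b^+(W)=1$, then $\beta\ge-\sigma(W)/8$ [L2, Theorem 5].

**(F5)** For torsion $\mathfrak t$, the map $i_*:\overline{HM}\to HM$ is isomorphic to $HF^\infty\to HF^+$, compatibly with relative gradings and the actions of $U$ and $H_1$ [KLT]. The absolute gradings also agree [CG, HR, R].

We use (F5) only to compute the groups of one 3-manifold. We do not need it to be natural under cobordisms.

### 3.2. Three lemmas

**Lemma 6.** *Let the rational homology sphere $Y$ bound a spin manifold $W$ with $b^+(W)=1$, and put $a=-\sigma(W)/8$. In the induced spin$^c$ structure there are $0\ne u\in\overline{HM}_{2a-2}(Y)$ and $\psi\in HM_{2a-2}(Y)$ with $\theta\psi=i_*u$.*

*Proof.* By (F4), $\beta-a$ is a nonnegative even integer. Let $x$ generate $\overline{HS}_{2a-2}$. Since $\overline{HS}_{2a-1}=0$, the element $u=\iota x$ is nonzero.

The element $Qx$ has degree $2a-3$, so $Qi_*x=i_*Qx=0$. By exactness $i_*x=\pi\psi$ for some $\psi$. Then $\theta\psi=\iota i_*x=i_*u$. ∎

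**Lemma 7.** *Suppose equality holds in* (1) *for $Y$. Let $K\subset Y$ be a knot whose class in $H_1(Y)/\mathrm{Tors}$ is primitive. Let $Y'$ be an integral surgery on $K$, and $V:Y'\to Y$ the corresponding 2-handle cobordism. Then:*

1. *$H_1(Y')=H_1(Y)/\langle[K]\rangle$, and equality holds in* (1) *for $Y'$;*
2. *$\overline{HM}(V,\mathfrak s)$ is injective for every $\mathfrak s$ that is torsion on both ends;*
3. *the maps induced by $(V,\mathfrak s)$ send null elements to null elements.*

*Proof.* Some closed surface has intersection number one with $K$. Hence the meridian of $K$ is null-homologous in the knot exterior, and every integral surgery on $K$ has first homology $H_1(Y)/\langle[K]\rangle$. This group has the same torsion as $H_1(Y)$, and its rank is one less.

This applies to $Y'$ and to the third member $Y''$ of the triad. By (1), both $\rho(Y')$ and $\rho(Y'')$ are at most $\rho(Y)/2$. Exactness of
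$$\overline{HM}(Y')\to\overline{HM}(Y)\to\overline{HM}(Y'')$$
forces equality in both bounds, and forces the first map to be injective.

That map is a sum over spin$^c$ structures on $V$. Two distinct structures that agree on $Y'$ differ on $Y$ by a nonzero multiple of the non-torsion class $PD[K]$. So at most one of them is torsion on $Y$, and only that one contributes. This proves 1 and 2.

Finally, $H_1(Y')\to H_1(V)$ is an isomorphism, so 3 follows from (F1). ∎

**Lemma 8.** *Let $g$ be odd and $n\ge2g$. Let $Y$ be the boundary of the disc bundle of Euler number $-n$ over the oriented surface $\Sigma_g$. Let $\mathfrak t$ be the restriction to $Y$ of the spin$^c$ structures with $c_1[\Sigma_g]=\pm n$. Put*
$$Y_0=Y\#r(S^1\times S^2),\qquad \delta=\frac{5-n}4-\frac r2,$$
*and let $\mathfrak t_0$ be the torsion spin$^c$ structure on $Y_0$ determined by $\mathfrak t$. Then:*

1. *equality holds in* (1) *for $Y_0$;*
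2. *the null elements of $HM_\delta(Y_0,\mathfrak t_0)$ form a space of dimension at most one;*
3. *$i_*$ is injective on the null elements of $\overline{HM}_\delta(Y_0,\mathfrak t_0)$.*

*Proof.* By (F5) we may compute in Heegaard Floer homology. The groups below are torsion-free over $\mathbb Z$, so the choice of coefficients causes no difficulty.

Each summand $S^1\times S^2$ tensors the groups with $\mathbb F_{(1/2)}\oplus\mathbb F_{(-1/2)}$. The new class in $H_1$ sends the upper generator to the lower one [OS1, §6]. So we may assume $r=0$.

The manifold $Y$ is $(-n)$-surgery on the Borromean knot in $\#2g(S^1\times S^2)$. By [OS2, §9], the knot complex is
$$C=\Lambda^*H^1(\Sigma_g)\otimes\mathbb F[U^{\pm1}],$$
with zero differential. The summand $\Lambda^{g-i+j}\otimes U^{-i}$ lies at filtration level $(i,j)$ and in degree $i+j$. A class $\gamma\in H_1(\Sigma_g)$ acts by contraction with $\gamma$ plus $U\cdot PD(\gamma)\wedge(\cdot)$.

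Since $n\ge2g-1$, the large surgery theorem applies ([OS2, §4], [JM, §2]). It gives $HF^\infty\cong C$ for each of the $n$ torsion spin$^c$ structures, which proves 1. For $\mathfrak t$, it identifies $HF^\infty\to HF^+$ with the projection
$$C\to C\{i\ge0\text{ and }j\ge0\},$$
with degrees shifted by $(1-n)/4$. The identification respects the $H_1$-action, because it is induced by the surgery cobordism.

Degree $\delta$ corresponds to $i+j=1$. Suppress powers of $U$. As $g$ is odd, $i_*$ in this degree is the projection
$$\Lambda^{\rm even}\to\Lambda^{g-1}\oplus\Lambda^{g+1}.$$
One degree lower, $HF^+$ is $\Lambda^g$.

Choose a symplectic basis of $H^1(\Sigma_g)$, made of $g$ dual pairs. Write $x=\sum x_Se_S$, where $e_S$ is the wedge product of a subset $S$ of the basis. The element $x$ is null exactly when
$$[p\notin T]\;x_{T\cup\{p\}}+[p'\in T]\;x_{T\setminus\{p'\}}=0\tag{2}$$
for each dual pair $(p,p')$, taken in either order. The brackets are indicator functions. In $HF^+$ the set $T$ ranges over subsets of size $g$; in $HF^\infty$ it ranges over all subsets of odd size.

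If $p\in S$ and $p'\notin S$, then either of the choices $T=S\setminus\{p\}$ and $T=S\cup\{p'\}$ gives $x_S=0$. One of them is available in $HF^+$. So a null element is supported on unions of dual pairs.

If $p,p'\notin S$, the choice $T=S\cup\{p'\}$ gives $x_S=x_{S\cup\{p,p'\}}$. In $HF^+$ this relates unions of $(g-1)/2$ pairs to unions of $(g+1)/2$ pairs. The inclusion graph between these two families is connected. So all the remaining coefficients are equal, which proves 2.

In $HF^\infty$, the same equations show that a nonzero null element is the sum of $e_S$ over all unions $S$ of dual pairs. Its component in $\Lambda^{g-1}$ is nonzero, which proves 3. ∎

### 3.3. Proof of Proposition 5

Suppose $n-\sigma(Z)=4g+12$. Take the connected sum of $(Z,G)$ with $(\overline{\mathbb{CP}}{}^2,\mathbb{CP}^1)$. This lowers both $n$ and $\sigma$ by one and keeps $G$ characteristic. So we may assume that $[G]$ is primitive and $n\ge2g$.

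Let $W$ be the complement of an open tubular neighbourhood of $G$. Then
$$H_1(W;\mathbb Z)=0,\qquad b^+(W)=1,\qquad \sigma(W)=\sigma(Z)-1 .$$
The spin$^c$ structure on $Z$ with $c_1=PD[G]$ restricts on $W$ to a structure $\mathfrak s$ with $c_1=0$. Thus $\mathfrak s$ comes from a spin structure. The boundary $(\partial W,\mathfrak s)$ is the pair $(Y,\mathfrak t)$ of Lemma 8.

*Cutting off a rational homology sphere.* Choose a handle decomposition of $W$ relative to $Y$ without 0-handles. The level after the 1-handles is $Y_0=Y\#r(S^1\times S^2)$. Put $b=b_1(Y_0)=2g+r$.

Since $H_1(W)=0$, the attaching circles of the 2-handles generate $H_1(Y_0)$. After handle slides, the first $b$ of them form a basis of $H_1(Y_0)/\mathrm{Tors}$. Let $Y_1,\dots,Y_b$ be the successive levels after these handles. Orient each as the boundary of the part of $W$ that remains.

By Lemma 8 and induction, Lemma 7 applies to every cobordism $Y_{l+1}\to Y_l$. The last level $Y_b$ is a rational homology sphere bounding a spin manifold $W'\subset W$. The $b$ attaching circles are rationally independent, so the rational second homology of $W\setminus W'$ comes from $Y$. Its intersection form therefore vanishes. Hence $b^+(W')=1$ and $\sigma(W')=\sigma(Z)-1$.

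*The contradiction.* Apply Lemma 6 to $W'$, with $a=(1-\sigma(Z))/8$, to obtain $u$ and $\psi$. Push them forward through the $b$ spin cobordisms from $Y_b$ to $Y_0$, obtaining $u_0$ and $\psi_0$. Each map has degree $-1/2$, so both elements have degree
$$\frac{1-\sigma(Z)}4-2-g-\frac r2=\frac{5-n}4-\frac r2=\delta .$$
By (F3), $\theta\psi_0=i_*u_0$. Every Floer class of $Y_b$ is null. So Lemma 7 shows that $u_0$ and $\psi_0$ are null and that $u_0\ne0$.

By part 3 of Lemma 8, $i_*u_0\ne0$, and hence $\psi_0\neq0$. By part 2, these two nonzero null elements are equal. Thus $\psi_0=\theta\psi_0=\theta^2\psi_0=0$, a contradiction. ∎

## 4. Proof of the inequality in Theorem 3

Put $\sigma=\sigma(M)$ and $\Delta=e(F)+2\chi(F)-\sigma$. A characteristic vector of a unimodular lattice has square congruent to the signature mod 8. So (T2) shows that $4$ divides $\Delta$.

Suppose $\Delta\ge12$. Connected sum with $(S^4,P_+)$ leaves $\Delta$ unchanged, and connected sum with $(S^4,P_-)$ lowers it by 4. We may therefore assume that $\Delta=12$ and $F\cong N_{2g+1}$, with $g$ odd and as large as we wish. Then
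$$e(F)=\sigma+4g+10 .$$

Choose a one-sided simple closed curve in $F$ with orientable complement. A tubular neighbourhood $N$ of this curve in $M$ meets $F$ in a Möbius band. The pair $(N,N\cap F)$ is the mapping torus of $\mathrm{diag}(-1,-1,1)$ acting on $(D^3,D^1\times0\times0)$. A neighbourhood $N'$ of a one-sided curve in $P_+\subset S^4$ has the same description.

Reflection in the second coordinate reverses the orientation of this model. So there is an orientation-reversing identification of the two pairs that matches their normal fields $\partial/\partial x_3$. Use it to glue the complements:
$$(Z,G)=(M\setminus \mathring N,\;F\setminus \mathring N)\cup(S^4\setminus \mathring N',\;P_+\setminus \mathring N').$$

Since $S^4\setminus\mathring N'\cong D^2\times S^2$, the manifold $Z$ is a surgery of $M$ along a circle. Hence $H_1(Z)=0$, $\sigma(Z)=\sigma$ and $b^+(Z)=2$. The surface $G$ is orientable of genus $g$. Extending the common normal field over both pieces and counting zeros gives
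$$[G]^2=e(F)+2=\sigma+4g+12 .$$

We check that $G$ is characteristic. Let $S$ be the class of a fibre sphere of $\partial N$. Then $S^2=0$. The boundary of the Möbius band winds twice around $N$, so $[G]\cdot S=2$ for a suitable orientation. Capping off $D^2\times\{pt\}$ in $M\setminus\mathring N$ gives a class $T$ with $T\cdot S=1$.

The lattice $L=\langle S,T\rangle^\perp$ is unimodular of signature $\sigma$, and we can write
$$[G]=x+2T+jS,\qquad x\in L,\quad j\in\mathbb Z.$$
Every $y\in L$ is represented in $M\setminus\mathring N$. Therefore $x\cdot y\equiv[F]\cdot y\equiv y^2\pmod2$, and so $x^2\equiv\sigma\pmod8$.

Since $g$ is odd, also $[G]^2\equiv\sigma\pmod8$. But $[G]^2=x^2+4(T^2+j)$, so $j\equiv T^2\pmod2$. This gives $[G]\cdot T\equiv T^2\pmod 2$, and $G$ is characteristic.

For large $g$ we have $[G]^2>2g$, which contradicts Proposition 5. Hence $\Delta\le8$. ∎

The examples attaining equality are constructed in the next section.

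## 5. Proof of Theorem 1(a)

### Obstructions

Let $F\cong N_k$ be balanced and characteristic in $X_m$. Then $e(F)=k-2$ and $\sigma(X_m)=1-m$. Theorem 3 gives $2-k\le9-m$, that is, $k\ge m-7$.

For $(m,k)=(8,1)$ we have $\sigma-e=-6\not\equiv\pm2\pmod{16}$. For $(m,k)=(9,2)$ we have $\sigma-e=-8\not\equiv0,\pm4\pmod{16}$. So (T3) excludes both cases.

Lagrangian surfaces are balanced, so these obstructions apply to them too.

### Constructions

Three operations keep a surface balanced.

- **(O1)** Blow up a point off the surface.
- **(O2)** Take the connected sum with $(\overline{\mathbb{CP}}{}^2,\mathbb{RP}^2)$. This raises $e$ by 1, lowers $\chi$ by 1, and adds the new exceptional class mod 2.
- **(O3)** Take the connected sum with three copies of $P_+$ and one of $P_-$. This raises $e$ by 4, lowers $\chi$ by 4, and preserves the mod 2 class.

Up to permutation, a mod 2 class is $\epsilon H+E_1+\dots+E_s$ with $\epsilon\in\{0,1\}$. Call $(\epsilon,s)$ its *type*. Condition (N) fixes $k$ mod 4.

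*Non-characteristic classes.* By (O3) and (T2), it suffices to represent each such class by a balanced sphere or by a balanced $N_k$ with $k\le3$. We follow [DJ, DHL].

For $t\ge0$, the class $(t;t-1,1^{2t+1})$ in $X_{2t+2}$ is represented by a sphere of square $-2$. For $t=0$, tube together two exceptional spheres. For $t\ge1$, take the curve $x^t=y^{t-1}z$, and blow up $[0:0:1]$ and $2t+1$ other points of the curve.

These spheres have type $(0,4l+2)$ in $X_{4l+2}$ when $t=2l$, and type $(1,4l+3)$ in $X_{4l+4}$ when $t=2l+1$. Applying (O2) at most three times gives type $(0,s)$ in $X_s$ for every $s\ge2$, and type $(1,s)$ in $X_{s+1}$ for every $s\ge3$.

Types $(0,0)$ and $(0,1)$ come from the Klein bottle $P_+\#P_-$ in a ball, using (O2). Types $(1,0)$, $(1,1)$ and $(1,2)$ come in the same way from $\mathbb{RP}^2\subset\mathbb{CP}^2$. With (O1), this covers every type in $X_m$ other than $(1,m)$.

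*The characteristic class.* Here (N) reads $k\equiv m+1\pmod4$. Apply (O2) repeatedly to the following balanced characteristic surfaces.

| Starting surface | Range of $m$ | Result in $X_m$ |
|---|---|---|
| $\mathbb{RP}^2\subset\mathbb{CP}^2$ | $1\le m\le3$ | $N_{m+1}$ |
| the line of class $(1;1^3)$ in $X_3$ | $4\le m\le9$ | $N_{m-3}$ |
| a smooth cubic of class $(3;1^9)$ in $X_9$ | $m\ge10$ | $N_{m-7}$ |

Each row gives the least $k$ not excluded above, and (O3) gives all larger admissible $k$. Lemma 4 completes the proof. The last row attains equality in Theorem 3. ∎

## 6. Proof of Theorem 1(b) and Corollary 2

Throughout, $A=(d;q)$ satisfies
$$\sum q_i=3d,\qquad \sum q_i^2=d^2+\chi(\Sigma)\le d^2+2.\tag{3}$$

Reflection in the class of an embedded sphere of square $-1$ or $-2$ is induced by an orientation-preserving diffeomorphism. The element $-1\in\mathcal W_m$ corresponds to reversing the orientation of $\Sigma$. Hence both (3) and representability by $\Sigma$ are invariant under $\mathcal W_m$.

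Call an oriented surface $S$, possibly disconnected, *adjunctive* if $\chi(S)+[S]^2=c_1[S]$. Smooth complex curves are adjunctive. If two adjunctive surfaces meet transversally and positively, resolving their intersections gives an adjunctive surface. By Lemma 4, statement 1 says that $A$ has a connected adjunctive representative.

### 1 implies 2

We first show:

$(*)$ *A connected adjunctive surface of positive genus and nonnegative square, in a class $(d;q)$ with $d>0$, has all $q_i\ge0$.*

Reflections in the $E_i$ carry the surface to the class $(d;|q_1|,\dots,|q_m|)$. Apply (T4) with a Kähler form whose exceptional spheres have small area. This gives $3d-\sum q_i\le3d-\sum|q_i|$, which proves $(*)$.

By invariance, it suffices to prove that $q_i\ge0$ for $A$ itself when $d>0$. If $\Sigma$ has positive genus, this is $(*)$.

If $\Sigma$ is a sphere, reflection in $A$ is induced by a diffeomorphism, and it preserves $c_1$. It carries a smooth cubic of class $3H$ to an adjunctive torus of square 9 in the class
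$$3H+3dA=(3+3d^2;\,3dq_1,\dots,3dq_m).$$
Now $(*)$ gives $q_i\ge0$.

### 2 implies 3

Choose $(d;q)$ in the orbit with $d\ge0$ minimal and the $q_i$ nonincreasing. If $d=0$, then (3) shows that the class is $0$ or, up to permutation, $E_1-E_2$.

If $d>0$, all $q_i\ge0$, so $s=q_1+q_2+q_3\le3d$. If $s=3d$, then $3d^2\le\sum q_i^2\le d^2+2$, which forces the class to be $R$. If $d<s<3d$, the Cremona reflection replaces $d$ by $2d-s$. This has smaller absolute value, contradicting minimality. In the remaining case $s\le d$, the class is reduced.

This descent is also the decision procedure: it stops at a class listed in statement 3 or at a violation of statement 2.

### 3 implies 1

The class $0$ is represented by a torus in a ball, and $E_1-E_2$ and $R$ by spheres. So let $A$ be reduced. By (3), $r:=q_3\ge1$. Put
$$C_j=3H-E_1-\dots-E_j,\qquad j_l=\#\{i:q_i\ge r+1-l\}\quad(1\le l\le r).$$
Then $3\le j_1\le\dots\le j_r\le m$ and $A=B+C_{j_1}+\dots+C_{j_r}$, where
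$$B=(d-q_1-q_2-q_3)H+(q_1-r)(H-E_1)+(q_2-r)(H-E_2).$$
The three coefficients in $B$ are nonnegative.

Let $A_l=B+C_{j_1}+\dots+C_{j_l}$ and $p_l=c_1(A_l)$. The differences $p_l-p_{l-1}=9-j_l$ are nonincreasing, while $p_0\ge0$ and $p_r=0$. By concavity, all $p_l\ge0$.

Suppose $p_l=0$ for some $0<l<r$. Then concavity makes all $p_l$ vanish, so $B=0$ and $A=rC_9$. A torus of class $C_9$ has a neighbourhood $S^1\times(S^1\times D^2)$. The product of $S^1$ with a knot winding $r$ times around the solid torus is the required surface.

Now suppose $p_l>0$ for $0<l<r$. Place all blown-up points on a smooth cubic, and write $D$ for its proper transform at each stage. Put $j_0=2$. We construct adjunctive surfaces $S_l\subset X_{j_l}$ of class $A_l$ that meet $D$ transversally and positively and are connected for $l\ge1$. Since $D$ is dual to $c_1$, there are $p_l$ intersection points.

For $S_0$, take the proper transforms of generic lines as prescribed by $B$, and resolve their mutual intersections. This surface may be empty or disconnected, but each component meets $D$.

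Given $S_{l-1}$, blow up further points of $D\setminus S_{l-1}$ to reach $X_{j_l}$. The normal bundle of $D$ now has degree $9-j_l$. Choose a tubular neighbourhood of $D$ in which $S_{l-1}$ consists of $p_{l-1}$ fibres. The normal bundle has a smooth section, with a pole of local form $1/z$ at each of these fibres, whose zeros are exactly
$$p_{l-1}+9-j_l=p_l\ge0$$
positive transverse points.

Replace $D$ and these fibres by the graph of a small multiple of this section, joined to $S_{l-1}$ near the boundary of the neighbourhood. The result $S_l$ is the resolution of $S_{l-1}\cup D$, so it is adjunctive of class $A_l$. It meets $D$ exactly at the zeros of the section. It is connected because every component of $S_{l-1}$ meets $D$.

After blowing up the remaining points away from it, $S_r$ is the required representative of $A$. ∎

### Proof of Corollary 2

Let $m\le10$, and pad $q$ with zeros to length 10. Suppose a solution of (3) has $d>0$ and an entry $-t\le-1$. The other nine entries sum to $3d+t$. Cauchy–Schwarz gives
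$$\frac{(3d+t)^2}9+t^2\le d^2+2,\qquad\text{that is,}\qquad 6dt+10t^2\le18 .$$
So $d=t=1$. The other nine integers then sum to 4, so $\sum q_i^2\ge5>d^2+2$, a contradiction. Thus statement 2 of Theorem 1(b) always holds.

For $m\ge11$ and $g\ge0$, the class
$$\bigl(3g+6;\ \underbrace{g+2,\dots,g+2}_{8},\ g+1,\ 2,\ -1,\ 0,\dots,0\bigr)$$
has $c_1=0$ and square $2g-2$. It is therefore the degree of a totally real immersion of genus $g$ satisfying (N). It violates statement 2.

By Theorem 1(a), nonorientable exceptions occur for $m=8$, for $m=9$, and whenever some $k\equiv m+1\pmod4$ satisfies $1\le k<m-7$. The last condition holds exactly when $m\ge12$. ∎
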